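\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the exact limits of efficient robust estimation\\ with subquadratic samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
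\maketitle

\begin{abstract}
We determine the best error of efficient outlier-robust estimation with subquadratic samples, for a general class of problems. The covariates may follow any thin-shell distribution with unknown covariance, for example any log-concave distribution. The labels and the loss are arbitrary, subject to closure and compactness conditions, and the target has bounded rank. For every such problem and every constant corruption rate $\eps$, one spectral algorithm with $O(d\log d)$ samples attains the value of an explicit, dimension-free moment problem. No efficient Statistical Query (SQ) algorithm does better with $d^{2-\gamma}$ samples, for any $\gamma>0$, and we prove a matching low-degree bound. For Gaussian covariates the same holds between $d^j\log d$ and $d^{j+1-\gamma}$ samples for every integer $j$, so the optimal error changes only at integer sample exponents. For linear regression with unit noise and large condition number $\kappa$ we solve the moment problem. The optimal error is asymptotically $\sqrt{\eps\kappa/(1-\eps\kappa)}$, for Gaussian and log-concave covariates alike, and nothing beats the zero estimate once $\eps\kappa\ge1$.
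\end{abstract}

\section{Introduction}

Many high-dimensional estimation problems can be solved from $O(d)$ corrupted samples in exponential time, while polynomial-time algorithms appear to need $d^2$ samples or more to reach the same error. We ask what can be done efficiently below that sample size. We work with the following adversary.

\begin{definition}[Corrupted samples]
Let $D$ be a distribution on $\R^d\times\cY$. An adversary inspects $n$ independent samples $(x_i,y_i)$ from $D$ and replaces at most $\eps n$ of them by arbitrary points. The result is an \emph{$\eps$-corrupted sample} from $D$.
\end{definition}

Linear regression with unknown covariance $I\preceq\Sigma\preceq\kappa I$ is a good test case. For Gaussian covariates and unit noise, Adil, B{\l}asiok, Chen and Sridharan \cite{ABCS26}, building on \cite{CAT20,JLST21}, obtain prediction error $O(\sqrt{\eps\kappa})$ from $\widetilde O(d/\eps^4)$ samples when $\eps\kappa$ is a small constant. They show that efficient SQ algorithms cannot obtain $o(\sqrt{\eps\kappa})$ with subquadratic samples. For large $\eps\kappa$ their low-degree bound stops at $\min\{d\eps^2\kappa^2,\eps^2d^2\}$ samples, and they leave open whether it can be matched by an algorithm.

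These results follow the usual pattern of the area. An algorithm is designed for one model, a moment-matching construction in the style of \cite{DKS17} is designed separately, and the two meet up to constants or logarithms, if they meet at all. This suggests a general question.

\begin{center}
\emph{Is moment matching the only obstacle to efficient robust estimation?\\ Is there one algorithm that is optimal for every problem?}
\end{center}

We answer both parts positively, for constant $\eps$ and $\kappa$.

\paragraph{A dimension-free benchmark.}
A \emph{problem} is a family of models. Each model has a distribution $D$ and a loss $\ell$ on estimates $\theta\in\R^{d\times r}$, where $r$ is a constant. We require that the family is closed under rotations, under adding an independent $\cN(0,\kappa)$ coordinate, and under dropping irrelevant directions. We also require compactness in each fixed dimension, and that projections of rank $R$ rarely have squared norm much above $\kappa R$. Definition~\ref{def:problem} gives the details. Regression and mean estimation under log-concave covariates qualify, as do single-index models, Gaussian mixtures with a common covariance, and list-decoding. A problem is \emph{Gaussian} if its covariates are Gaussian up to a bounded random shift.

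Split the covariates into a visible part $v$ and a hidden part $u$. The next definition says that, after an $\eps$ fraction of the mass is discarded, the model fits under a distribution in which $u$ is independent noise, as far as polynomials in $u$ can tell.

\begin{definition}[Hidden models]\label{def:hidden}
Let $Q$ be a distribution on $\R^m\times\cY$. Consider a model $M$ of dimension $m+r$ with distribution $D$, and write $x=(v,u)\in\R^m\times\R^r$. We call $M$ \emph{$(j,\eps)$-hidden behind $Q$} if there are a measure $\nu\le D$ of mass at least $1-\eps$ and a matrix $I\preceq\Gamma\preceq\kappa I$ such that
\begin{equation}\label{eq:dom}
\int F\,d\nu\ \le\ \int F\,d\big(Q\otimes\cN(0,\Gamma)\big)
\end{equation}
for every measurable $F(v,y,u)\ge0$ that is a polynomial of degree at most $2j$ in $u$ for each $(v,y)$. For $j=1$ we take $\Gamma=\kappa I$. With $\sup\emptyset=0$, set
\[
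\OPT_j(\eps)=\sup_{m,\,Q}\ \ \inf_{\theta\in\R^{m\times r}}\ \ \sup_{M\ (j,\eps)\text{-hidden behind }Q}\ \ell_M(\theta,0),
\]
where $(\theta,0)$ is $\theta$ with $r$ zero rows appended.
\end{definition}

This quantity involves neither $d$ nor $n$. It is nondecreasing in $\eps$, and so is continuous outside a countable set.

\paragraph{An algorithm for every problem.}
Our main result is that the benchmark can be attained.

\begin{theorem}[Algorithm]\label{thm:alg}
Fix a problem and $\delta>0$. Let $j=1$ and $\eps<1$, or let the problem be Gaussian, $j\ge2$ and $\eps<1/2$. There are a constant $C$ and a polynomial-time algorithm with the following guarantee for all large $d$. Given an $\eps$-corrupted sample of size $n\ge Cd^j\log d$ from any model of dimension $d$, it returns with probability at least $1-\delta$ an estimate of loss at most $\OPT_j(\eps+\delta)+\delta$.
\end{theorem}

The algorithm uses only singular value decompositions and reweighting. It sees the loss only through a finite lookup table in its last step.

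\paragraph{Matching lower bounds.}
Almost a factor of $d$ more samples does not help, even against an oblivious adversary.

\begin{theorem}[Informal, see Theorems~\ref{thm:sq} and~\ref{thm:ld}]\label{thm:lbinf}
In the same setting, let $\gamma>0$. No SQ algorithm with $2^{d^{o(1)}}$ queries, each simulable from $d^{j+1-\gamma}$ samples, has loss below $\OPT_j(\eps-\delta)-\delta$ with probability close to one. Any estimator that achieves this from $d^{j+1-\gamma}$ samples solves a testing problem on which polynomials of degree $d^{\Omega(1)}$ fail.
\end{theorem}

Combining the two theorems gives a statement that does not mention the benchmark.

\begin{corollary}[Sample exponents are integers]
In the same setting, suppose that such SQ algorithms attain loss $e$ at corruption rate $\eps$, with any fixed confidence. Then for all $\eps'<\eps$ and $\delta>0$, loss $e+\delta$ is attainable at rate $\eps'$ with probability $1-\delta$, in polynomial time, from $O(d^j\log d)$ samples.
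\end{corollary}

\paragraph{The exact impact of ill-conditioning.}
The benchmark can be computed. We first do so for the problem of \cite{ABCS26}.

\begin{theorem}[Linear regression]\label{thm:reg}
Let $y=\ip{\beta,x}+\cN(0,1)$ with $\|\beta\|_\Sigma\le b$, and let the loss be $\|\widehat\beta-\beta\|_\Sigma$. Let $x$ range over the centered Gaussian distributions with $I\preceq\Sigma\preceq\kappa I$, or over all centered log-concave ones.
\begin{enumerate}[(i)]
\item If $\eps(\kappa+1)\ge1$, then $\OPT_1(\eps)=b$, the error of the zero estimate.
\item If $\kappa\to\infty$ and $\eps\kappa\to\lambda\in(0,1)$, then $\OPT_1(\eps)\to\min\{b,\sqrt{\lambda/(1-\lambda)}\}$.
\end{enumerate}
\end{theorem}

So the threshold is at $\eps\kappa=1$, and in this limit Gaussianity gives efficient algorithms no advantage over log-concavity. The class of models grows with $\kappa$, so the lower bound from (i) persists when $\kappa$ grows with $d$. For constant $\eps$ and $1/\eps\le\kappa\le d^{1/2-\gamma}$, it answers the open question of \cite{ABCS26} negatively in the SQ and low-degree models. The threshold for other links is just as explicit.

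\begin{theorem}[Single-index models]\label{thm:sim}
Let $x\sim\cN(0,\Sigma)$ with $I\preceq\Sigma\preceq\kappa I$, let $\|\beta\|_\Sigma=1$, and let the loss be $\|\widehat\beta-\beta\|_\Sigma$. Let $y$ be drawn from a fixed kernel applied to $t=\ip{\beta,x}$, with densities relative to a fixed probability measure. Put $q=\E[\E[t\mid y]^2]$. Let $\kappa\to\infty$ and $\eps\kappa\to\lambda\in(0,\infty)$. If $\lambda>q$, then eventually $\OPT_1(\eps)=1$, the error of the zero estimate. If $\lambda<q$, then $\limsup\OPT_1(\eps)<1$.
\end{theorem}

For halfspaces the threshold is $\eps\kappa=2/\pi$. For even links, such as noisy phase retrieval, it is $0$.

\paragraph{Scope.}
The parameters $\eps,\kappa,\delta,r,j$ are fixed as $d\to\infty$, and $C$ may depend on them in a tower-like way. The lookup table is hard-wired, and we do not bound the cost of building it. The algorithms of \cite{CAT20,JLST21,ABCS26} are much faster and allow $\eps$ and $\kappa$ to vary with $d$. Our lower bounds hold in the SQ and low-degree models, and are not unconditional.

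\section{Related Work}

\paragraph{Lower bounds from moment matching.}
Hidden-direction lower bounds were introduced in \cite{DKS17}. Matching moments conditionally on a label comes from \cite{DKS19}, and doing so through duality with nonnegative polynomials comes from \cite{DKPPS21}. Our lower bounds combine these ideas with the moment computation of \cite{BBHLS21}. The new point is that the resulting family of instances is complete.

\paragraph{General algorithms.}
The closest work is by Diakonikolas, Iakovidis, Kane and Zarifis \cite{DIKZ25}; see also \cite{DIKR25}, and \cite{DKM26} for log-concave marginals. In \cite{DIKZ25} a multi-index model is learned by repeatedly adding the directions in which conditional moments are large, and we borrow this idea. There the covariates are uncorrupted and standard Gaussian. The bounds are $d^{O(m)}$ and $d^{\Omega(m)}$ for a degree parameter $m$, and the errors match up to $O(\eps)$. Without corruptions, single-index models are governed by the generative exponent \cite{DPLB24}, and half-integer sample exponents occur. For corrupted covariates, \cite{DCB26} obtains error $O(\sqrt\eps)$ for a class of links. Our result is similar in form to Raghavendra's theorem on constraint satisfaction \cite{Rag08}, and $\OPT_j$ is a computational counterpart of the modulus of continuity of \cite{DL88}.

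\paragraph{Filtering.}
Filtering is due to \cite{DKK19}. Using many eigenvectors at once, so that almost only outliers are removed, appears in \cite{DKK18,DKKLT21}. Tradeoffs for Gaussian mean and covariance estimation with vanishing $\eps$ are studied in \cite{DHPT25}.

\section{Technical Overview}

\subsection{The Algorithm}
We look for a subspace $V$ of bounded dimension such that, given $(x_V,y)$, the data look like independent Gaussian noise to polynomials in the remaining relevant directions. The true model is then hidden behind the observed law of $(x_V,y)$, and the infimum in Definition~\ref{def:hidden} tells us what to output.

Discretize $(x_V,y)$ into cells, and examine the second moment of $x$ within one cell. If it exceeds $\kappa$ in many directions, the thin-shell property lets us filter while losing almost no clean weight. This is why no constant factor is lost. Otherwise we add the few exceptional directions to $V$.

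Enlarging $V$ refines the cells and may expose new directions. For non-Gaussian covariates this need not end, even on clean data, because each coordinate can depend nonlinearly on the earlier ones. We therefore stop at a \emph{random} round, much as in correlation rounding \cite{RT12}. The increments of $V$ are mutually orthogonal, so most of them are nearly orthogonal to the $r$-dimensional subspace that matters. At such a round, that subspace lies almost entirely in directions that are either visible or already known to look like noise.

For $j\ge2$ we use flattenings of Hermite tensors in place of second moments. The filter scores are sums of products of two polynomials of degree at most $j$. This is why $d^j\log d$ samples control moments of degree $2j$.

\subsection{The Lower Bounds}
By duality, \eqref{eq:dom} lets the adversary match $2j$ conditional moments exactly. A nonnegative polynomial cannot have odd degree, so moment $2j+1$ can be matched for free. This is the source of the integer exponents. We then hide finitely many models behind one common null distribution, each along a random direction.

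\section{Preliminaries}

\subsection{Organization}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Sections~\ref{sec:sq} and~\ref{sec:ld} contain the lower bounds. Section~\ref{sec:reg} proves Theorems~\ref{thm:reg} and~\ref{thm:sim}.

\subsection{Notation}
We write $P[f]=\int f\,dP$, $t_+=\max(t,0)$ and $G_\Gamma=\cN(0,\Gamma)$. For a subspace $W$, $\Pi_W$ is the orthogonal projector, and $x_W$ lists the coordinates of $\Pi_Wx$ in an orthonormal basis. The $h_a$ are the orthonormal Hermite polynomials on $\R^r$. The Hermite tensors $H_k$ are defined by $e^{\ip{a,\xi}-\|a\|^2/2}=\sum_k\ip{H_k(\xi),a^{\otimes k}}/k!$. Constants are independent of $d$, $n$ and the model. We use exact real arithmetic, and test membership of a label in a fixed set at unit cost.

\subsection{Problems}
Fix $r$, $\kappa\ge1$, and a standard Borel probability space $(\cY,\rho)$. An \emph{estimate} in dimension $d$ is a $d\times r$ matrix in a Frobenius ball of fixed radius. A \emph{model} $M=(D,S,\ell)$ consists of a distribution $D$ on $\R^d\times\cY$, a subspace $S\subseteq\R^d$ of dimension at most $r$, and a loss $\ell\ge0$ on estimates.

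\begin{definition}[Problem]\label{def:problem}
A \emph{problem} is a set of models, in all dimensions, that is closed under orthogonal changes of coordinates, has uniformly bounded and uniformly Lipschitz losses, and satisfies the following.
\begin{enumerate}[(P1)]
\item \emph{Padding.} Appending an independent $\cN(0,\kappa)$ coordinate to a model gives the distribution of a model whose loss satisfies $\ell'(\theta,\theta')\ge\ell(\theta)$, where $\theta'$ is the new row.
\item \emph{Restriction.} For every $\delta>0$ there is $\zeta>0$ with the following property. If $\dim W\ge r$ and $\|\Pi_{W^\perp}\Pi_S\|\le\zeta$, there is a model $M'$ on $W$ such that $D'$ is within total variation distance $\delta$ of the law of $(x_W,y)$, and $\ell\le\ell'+\delta$ on estimates with columns in $W$.
\item \emph{Compactness.} In each fixed dimension, the distributions have densities relative to $\mathrm{Leb}\otimes\rho$ that form a totally bounded subset of $L^1$.
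\item \emph{Thin shell.} There is $\psi(R)=o(R)$ such that $D[(\|\Pi x\|^2-\kappa R)_+]\le\psi(R)$ for all models and all orthogonal projectors $\Pi$ of rank $R$.
\end{enumerate}
It is \emph{Gaussian} if (P1) holds for every variance in $[1,\kappa]$, and in every model $x=g+s$, where $g\sim\cN(0,\Sigma)$, $I\preceq\Sigma\preceq\kappa I$, and $s$ is independent of $g$ and bounded in norm by a constant.
\end{definition}

Log-concave covariates with bounded mean and $I\preceq\Sigma\preceq\kappa I$ satisfy (P4). Indeed, an isotropic log-concave measure on $\R^R$ has Poincar\'e constant $O(\log 2R)$ \cite{Kla23}, so $\operatorname{Var}\|\Pi x\|^2=O(R\log 2R)$. Their densities are compact in $L^1$ in each dimension, because weak convergence of log-concave densities to a nondegenerate limit implies $L^1$ convergence \cite{CS10}.

For mean estimation, $S$ is spanned by the mean, and the marginal on $W$ is itself a model. The same goes for Gaussian mixtures with $r$ bounded means and a common covariance. For list-decoding, the loss is the distance from the target to the nearest column of $\theta$. Section~\ref{sec:reg} checks the conditions for regression and single-index models.

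\section{An Optimal Algorithm}\label{sec:alg}

We prove Theorem~\ref{thm:alg} with $O(\delta)$ in place of $\delta$, where the implied constants are absolute. If $j\ge2$ we may assume $\eps+2\delta<1/2$.

By (P4), $D[xx^\top]\preceq KI$ with $K=\kappa+\psi(1)$. Let $\cX=\{\|x\|^2\le Kd/\delta\}$, so that $D(\cX^c)\le\delta$. Let $\widehat D$ be the empirical measure of the clean sample. For weights $w\in[0,1]^n$, let $P_w=\frac1n\sum_iw_i\delta_{(x_i,y_i)}$, where the sum is over the corrupted sample. We do not normalize $P_w$.

\subsection{Discretization and Concentration}

\begin{lemma}[Cells]\label{lem:cells}
For every $m$ there are a finite partition $\cP_m$ of $\R^m\times\cY$ and probability measures $(\rho_c)_{c\in\cP_m}$ on $\R^m\times\cY$ such that every model of dimension $m+r$ satisfies
\[
\TV\Big(D,\sum_c\rho_c\otimes D_c\Big)\le\delta,\qquad\text{where }D_c=D(c\times\cdot)\text{ is a measure on }\R^r.
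\]
Each cell is the product of a label set with a box or with the complement of a cube.
\end{lemma}
\begin{proof}
Take a finite $\delta/4$-net of the densities, using (P3). Approximate each member within $\delta/4$ by a linear combination of indicators of products of bounded boxes and label sets. Let $\cP_m$ refine all the sets of $(v,y)$ that occur. Let $\rho_c$ be the normalized restriction of $\mathrm{Leb}\otimes\rho$ to $c$ when this is defined, and arbitrary otherwise. The map $D\mapsto\sum_c\rho_c\otimes D_c$ is a linear contraction for the total variation norm, and it fixes the approximants.
\end{proof}

\begin{fact}[Change of measure]\label{fact:com}
Let $I\preceq\Sigma,\Sigma'\preceq\kappa I$ and $\|\Sigma-\Sigma'\|_F=O(1)$. Let $x=g+s$ with $g\sim G_\Sigma$ and $s$ independent and bounded. Then $\E\,p(x)^2\le C\,G_{\Sigma'}[p^2]$ for all polynomials $p$ of degree at most $2j$.
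\end{fact}
\begin{proof}
Condition on $s$, and choose coordinates in which $\Sigma'=I$ and $\Sigma=\operatorname{diag}(\lambda_i)$. Then $\lambda_i\in[1/\kappa,\kappa]$ and $\sum_i((\lambda_i-1)^2+s_i^2)=O(1)$. For $\vartheta=1/(2\kappa)$, the moment of order $1+\vartheta$ of the likelihood ratio is
\[
\prod_i\frac{\lambda_i^{-\vartheta/2}}{\sqrt{1-\vartheta(\lambda_i-1)}}\exp\Big(\frac{\vartheta(1+\vartheta)s_i^2}{2-2\vartheta(\lambda_i-1)}\Big).
\]
This is $O(1)$, since the terms linear in $\lambda_i-1$ cancel in the logarithm. Now apply H\"older's inequality and Gaussian hypercontractivity.
\end{proof}

Let $G=G_I$ if $j=1$, and $G=G_\Sigma$ if $j\ge2$. In both cases $D[q^2]\le CG[q^2]$ whenever $\deg q\le j$. For $\deg p\le2j$ define
\[
\|p\|_*=\inf\Big\{\sum_i\|q_i\|_{L^2(G)}\|q_i'\|_{L^2(G)}\ :\ p=\sum_iq_iq_i',\ \ \deg q_i,\deg q_i'\le j\Big\}.
\]

\begin{lemma}[Good event]\label{lem:conc}
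For constants $\eta>0$ and $m^*$, there is $C$ such that for $n\ge Cd^j\log d$ the following hold with probability at least $1-\delta$.
\begin{enumerate}[(a)]
\item $\widehat D(\cX^c)\le2\delta$.
\item $\widehat D[\one_\cX\,p_+]\le D[p_+]+\eta\|p\|_*$ for all $p$ of degree at most $2j$.
\item For all orthogonal subspaces $V,U$ with $\dim V=m\le m^*$ and $\dim U=r$, all orthonormal bases of them, all $c\in\cP_m$ and all boxes $B\subset\R^r$, the event $\{(x_V,y)\in c,\ x_U\in B\}$ has the same probability under $\widehat D$ and $D$ up to $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a binomial tail bound. The events in (c) are Boolean combinations of boundedly many halfspaces and fixed label sets. They form a class of VC dimension $O(d)$, so the expected largest deviation is $O(\sqrt{d/n})$.

For (b), let $\Phi(x)$ list an $L^2(G)$-orthonormal basis of the polynomials of degree at most $j$. Then $\|D[\Phi\Phi^\top]\|\le C$. Since $\|H_k(\xi)\|_F\le C(\|\xi\|+\sqrt d)^k$, we also have $\|\Phi\|^2\le Cd^j$ on $\cX$. Let $\sigma_i$ be random signs. By symmetrization and the contraction principle \cite{LT91},
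\[
\E\sup_{\|p\|_*\le1}\big|(\widehat D-D)[\one_\cX\,p_+]\big|\le4\,\E\Big\|\frac1n\sum_i\sigma_i\one_\cX(x_i)\Phi(x_i)\Phi(x_i)^\top\Big\|.
\]
By the matrix Bernstein inequality \cite{Tro15}, the right side is $O(\sqrt{d^j\log d/n})$. Markov's inequality finishes the proof.
\end{proof}

From now on we work on the good event, with $\eta\le1$. We fix a reference covariance $I\preceq\widehat\Sigma\preceq\kappa I$. If $j=1$ we take $\widehat\Sigma=\kappa I$. If $j\ge2$ we use the following result.

\begin{fact}[\cite{ZJS22}]\label{fact:rme}
Let $\eps'<1/2$. Suppose a $1-\eps'$ fraction of $n$ given vectors has empirical covariance at most $\sigma^2I$. Then a polynomial-time algorithm finds their empirical mean up to Euclidean error $C_{\eps'}\sigma$.
\end{fact}

For symmetric $Z$ with $\|Z\|_F=1$, the polynomial $p=(x^\top Zx-\ip{Z,\Sigma})^2$ has $\|p\|_*\le G[p]\le2\kappa^2$ and $D[p]=O(1)$. By (b), the matrices $x_ix_i^\top$ of the unreplaced points in $\cX$ have bounded second moment about $\Sigma$. Apply Fact~\ref{fact:rme} with $\eps'=\eps+2\delta$, and project onto the convex set $\{I\preceq\cdot\preceq\kappa I\}$. This gives $\|\widehat\Sigma-\Sigma\|_F=O(1)$.

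\subsection{Proof of Theorem~\ref{thm:alg}}

The algorithm is built on the following test, whose proof is in Section~\ref{sec:test}.

\begin{lemma}[Cell test]\label{lem:test}
For every $\alpha>0$ there is a constant $R_\alpha$ such that the following holds if $\eta$ is small enough. Given weights $w$ supported on $\cX$ and an event $c$, we can find in polynomial time one of two objects:
\begin{enumerate}[(i)]
\item a \emph{score} $\tau(x)\ge0$ with $P_w[\tau]>0$ and $\widehat D[\one_\cX\tau]\le\delta P_w[\tau]$;
\item a subspace $N_c$ of dimension at most $R_\alpha$ with the following property. For every $r$-dimensional $U\perp N_c$, with $\Gamma$ the compression of $\widehat\Sigma$ to $U$, and every polynomial $f\ge0$ of degree at most $2j$,
\begin{equation}\label{eq:cell}
P_w[\one_c\,f(x_U)]\le(P_w(c)+\alpha)\,G_\Gamma[f].
\end{equation}
\end{enumerate}
\end{lemma}

Take $\zeta$ from (P2), and put $T=\lceil r/(\delta\zeta^2)\rceil$. Let $\eps^+=\eps+C_0\delta$, for an absolute constant $C_0$ determined below. For each $m$, fix a finite $\delta$-net, in $\ell_1$, of the probability vectors on $\cP_m$. For $q$ in the net let $Q_q=\sum_cq_c\rho_c$. Fix an estimate $\theta(m,q)$ whose loss is at most $\OPT_j(\eps^+)+\delta$ on all models that are $(j,\eps^+)$-hidden behind $Q_q$.

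\begin{algorithm}\label{alg}
Start with $w_i=\one[x_i\in\cX]$.
\begin{enumerate}
\item Set $V_0=\{0\}$. For $t=0,\dots,T-1$, with $m=\dim V_t$, run the cell test on $\{(x_{V_t},y)\in c\}$ for each $c\in\cP_m$, with $\alpha=\delta/|\cP_m|$.
\begin{itemize}
\item If some test returns a score, multiply each nonzero $w_i$ by $1-\tau(x_i)/\max_{l:w_l>0}\tau(x_l)$, and restart Step 1.
\item Otherwise set $V_{t+1}=V_t+\sum_cN_c$.
\end{itemize}
\item Choose $t\in\{0,\dots,T-1\}$ uniformly at random. Put $V=V_t$ and $m=\dim V$.
\item Choose $q$ in the net with $\sum_c(P_w(c)-q_c)_+\le\delta$. Output $\theta(m,q)$, embedded in $V$.
\end{enumerate}
\end{algorithm}

By induction on $t$, all dimensions are bounded by a constant $m^*$. So the table is finite, and $\eta$ can be chosen last. Each restart sets a weight to zero, so there are at most $n$ restarts and the running time is polynomial.

\paragraph{The filter keeps the clean points.}
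By Lemma~\ref{lem:test}(i), unreplaced points account for at most a $\delta$ fraction of the weight removed at each restart. The total weight removed is at most $1$. Adding the replaced points and the points outside $\cX$, we get
\begin{equation}\label{eq:keep}
(\widehat D-P_w)_+\ \text{ has mass at most }\ \eps+3\delta.
\end{equation}

\paragraph{A random round is good.}
Let $(D,S,\ell)$ be the true model. The subspaces $E_t=V_{t+1}\cap V_t^\perp$ are mutually orthogonal, so $\sum_t\|\Pi_{E_t}\Pi_S\|_F^2\le r$. Hence the chosen $t$ satisfies $\|\Pi_{E_t}\Pi_S\|\le\zeta$ with probability at least $1-\delta$. Assume that it does.

Choose an $r$-dimensional $U\perp V_{t+1}$ that contains $\Pi_{V_{t+1}^\perp}S$, and put $W=V\oplus U$. Then $\|\Pi_{W^\perp}\Pi_S\|\le\zeta$, so (P2) gives a model $M'=(D',S',\ell')$ on $W$. Write $v=x_V$ and $u=x_U$. Since $U\perp N_c$, inequality \eqref{eq:cell} holds for every $c\in\cP_m$.

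\paragraph{The model $M'$ is hidden behind $Q_q$.}
Fix a cube in $\R^r$ that contains $u$ with $D$-probability at least $1-\delta$. Its size depends only on $K,r,\delta$. On the polynomials of degree at most $2j$ in $r$ variables all norms are equivalent, and the $L^1(G_\Gamma)$ norm of $f\ge0$ is $G_\Gamma[f]$. We can therefore cut the cube into a constant number of boxes $B$, on each of which every such $f\ge0$ varies by at most $\delta G_\Gamma[f]$. Put
\[
a_{c,B}=\min\{P_w(c\times B),\,D'(c\times B)\}.
\]
By (P2), Lemma~\ref{lem:conc}(c) with small $\eta$, and \eqref{eq:keep}, we have $\sum_{c,B}a_{c,B}\ge1-\eps-O(\delta)$.

Let $\nu_c\le D'_c$ be the measure that vanishes outside the cube and, on each $B$, is the multiple of $D'_c$ with mass $a_{c,B}$. For $f\ge0$ of degree at most $2j$, \eqref{eq:cell} gives
\[
\nu_c[f]\le\sum_Ba_{c,B}\sup_Bf\le P_w[\one_cf(u)]+\delta P_w(c)G_\Gamma[f]\le q'_c\,G_\Gamma[f],
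\qquad q_c'=(1+\delta)P_w(c)+\frac{\delta}{|\cP_m|}.
\]
Multiply $\nu_c$ by $\min(1,q_c/q'_c)$. Since $\nu_c$ had mass at most $q_c'$, the total mass lost is at most $\sum_c(q'_c-q_c)_+\le3\delta$. Now $\nu_c[f]\le q_cG_\Gamma[f]$, so $\bar\nu=\sum_c\rho_c\otimes\nu_c$ satisfies \eqref{eq:dom} with $Q=Q_q$.

Also $\bar\nu\le\sum_c\rho_c\otimes D'_c$. By Lemma~\ref{lem:cells}, $\nu=\min(\bar\nu,D')$ loses at most $\delta$ more mass. So $\nu\le D'$ satisfies \eqref{eq:dom} and has mass at least $1-\eps-C_0\delta$, for an absolute $C_0$. Thus $M'$ is $(j,\eps^+)$-hidden behind $Q_q$. By (P2), the loss of the output is at most
\[
\ell'(\theta(m,q),0)+\delta\le\OPT_j(\eps^+)+2\delta.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:test}}\label{sec:test}

\paragraph{The case $j=1$.}
Choose $R$ with $\psi(R)\le\delta\alpha R/2$, and let $A=P_w[\one_c(xx^\top-\kappa I)]$.

Suppose that $A$ has $R$ eigenvalues above $\alpha$. Let $\Pi$ project onto $R$ corresponding eigenvectors, and return $\tau=(\|\Pi x\|^2-\kappa R)_+$. Then $P_w[\tau]\ge\operatorname{tr}(\Pi A)\ge\alpha R$. By (P4) and Lemma~\ref{lem:conc}(b), for small $\eta$,
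\[
\widehat D[\one_\cX\tau]\le\psi(R)+\eta(1+\kappa)R\le\delta\alpha R.
\]

Otherwise let $N_c$ be spanned by $P_w[\one_cx]$ and the eigenvectors with eigenvalue above $\alpha$. A nonnegative quadratic is $f(u)=f_0+\ip{f_1,u}+u^\top Zu$ with $f_0\ge0$ and $Z\succeq0$. For $U\perp N_c$ the linear term integrates to zero, so
\[
P_w[\one_cf(x_U)]\le f_0P_w(c)+(\kappa P_w(c)+\alpha)\operatorname{tr}Z\le(P_w(c)+\alpha)(f_0+\kappa\operatorname{tr}Z).
\]
This is \eqref{eq:cell}.

\paragraph{The case $j\ge2$.}
Let $\xi=\widehat\Sigma^{-1/2}x$. Let $\alpha'$ be a small constant multiple of $\alpha$, and let $R$ be a large constant. For $1\le k\le2j$, view the tensor $A_k=P_w[\one_cH_k(\xi)]$ as a $d^{k_1}\times d^{k_2}$ matrix, where $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$.

Suppose that for some $k$ the $R$ largest singular values sum to at least $\alpha'R$. Let $a_i,b_i$ be the singular vectors of the nonzero ones among them, which are symmetric tensors. Return $\tau=|p|$, where
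\[
p=\Big\langle\sum_ia_i\otimes b_i,\ H_k(\xi)\Big\rangle.
\]
Then $P_w[\tau]\ge\alpha'R$. Since $G_{\widehat\Sigma}[p^2]\le k!\,R$, Fact~\ref{fact:com} gives $D[|p|]\le C\sqrt R$.

To bound $\|p\|_*$, note that the generating function $e(a)=e^{\ip{a,\xi}-\|a\|^2/2}$ satisfies $e(a+b)=e(a)e(b)e^{-\ip{a,b}}$. Comparing terms of bidegree $(k_1,k_2)$ gives, for symmetric tensors $a$ and $b$,
\[
\ip{a\otimes b,H_k}=\sum_{l=0}^{k_1}(-1)^l\,l!\binom{k_1}{l}\binom{k_2}{l}\sum_{I\in[d]^l}\ip{a_I,H_{k_1-l}}\ip{b_I,H_{k_2-l}},
\]
where $a_I$ and $b_I$ are slices. Each factor has degree at most $j$. By Fact~\ref{fact:com}, its $L^2(G)$ norm is at most $C\|a_I\|$ or $C\|b_I\|$ respectively. Since $\sum_I\|a_I\|\|b_I\|\le\|a\|\|b\|$, we get $\|p\|_*\le CR$. Lemma~\ref{lem:conc}(b), applied to $\pm p$, now gives
\[
\widehat D[\one_\cX\tau]\le C\sqrt R+2C\eta R\le\delta\alpha'R
\]
for large $R$ and small $\eta$.

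Otherwise write $A_k=A_k'+A_k''$, where $A_k'$ is the part from the $R$ largest singular values. Then $\|A_k'\|_F\le\alpha'R$ and $\|A_k''\|\le\alpha'$. Reshape $A_k'$ as a $d\times d^{k-1}$ matrix. At most $R^2$ of its singular values exceed $\alpha'$. Let $N$ be spanned by the corresponding left singular vectors, over all $k$. For unit vectors $e_1,\dots,e_k\perp N$ we have
\[
|\ip{A_k,e_1\otimes\dots\otimes e_k}|\le2\alpha'.
\]

Return $N_c=\widehat\Sigma^{1/2}N$. If $U\perp N_c$, the coordinates of $\Gamma^{-1/2}x_U$ are inner products of $\xi$ with orthonormal vectors in $\widehat\Sigma^{1/2}U\subseteq N^\perp$. Hence $|P_w[\one_ch_a(\Gamma^{-1/2}x_U)]|\le2\alpha'$ for $1\le|a|\le2j$. The constant Hermite coefficient of $f\ge0$ is $G_\Gamma[f]$. By equivalence of norms, the others have $\ell_1$ norm at most $C_{j,r}G_\Gamma[f]$. So $\alpha'=\alpha/(2C_{j,r})$ gives \eqref{eq:cell}. \qed

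\section{Statistical Query Lower Bounds}\label{sec:sq}

For a distribution $P$ and a query $\phi$ with values in $[0,1]$, the oracle $\mathrm{VSTAT}(n)$ returns $p=P[\phi]$ up to error $\max\{1/n,\sqrt{p(1-p)/n}\}$ \cite{FGRVX17}. We give the algorithm access to a distribution within total variation distance $\eps$ of $D$. With high probability, an adversary with any larger constant corruption rate can produce independent samples from it.

\begin{theorem}[SQ lower bound]\label{thm:sq}
Fix a problem, and let $j=1$ or let the problem be Gaussian. Let $0<\delta<\eps$ and $0<\gamma<1$. There is $p_0>0$ such that the following holds for all large $d$. For every algorithm that makes at most $2^{d^{\gamma/(2j+2)}}$ queries to $\mathrm{VSTAT}(d^{j+1-\gamma})$, there are a model of dimension $d$, a distribution within distance $\eps$ of it, and a valid oracle, on which the loss is at least $\OPT_j(\eps-\delta)-\delta$ with probability at least $p_0$.
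\end{theorem}

\subsection{Moment Matching}

\begin{lemma}\label{lem:match}
Let $M$ be $(j,\eps-\delta)$-hidden behind $Q$, with matrix $\Gamma$. Write $z=(v,y)$. There is a distribution $P$ with $\TV(P,D)\le\eps$ that has a bounded density $\Lambda(z,u)$ relative to $Q\otimes G_\Gamma$, such that for $Q$-almost every $z$,
\[
G_\Gamma[\Lambda(z,\cdot)f]=G_\Gamma[f]\qquad\text{whenever }\deg f\le2j+1.
\]
\end{lemma}
\begin{proof}
Taking $F$ independent of $u$ in \eqref{eq:dom} shows that the $z$-marginal of $\nu$ is at most $Q$. Since $\nu\le D$ and $D$ has a density, $\nu$ has a density $\varphi$ relative to $Q\otimes G_\Gamma$. Replace $\varphi$ by $\min(\varphi,L)$, with $L$ so large that at most $\delta/2$ of the mass is lost. Apply \eqref{eq:dom} to $F=\one_A(z)f(u)$, for $f$ in a countable dense set of nonnegative polynomials. It follows that, for $Q$-almost every $z$, $G_\Gamma[\varphi(z,\cdot)f]\le G_\Gamma[f]$ for all $f\ge0$ of degree at most $2j$.

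On the polynomials of degree at most $2j+1$, consider the linear functional
\[
L_z(f)=G_\Gamma[f]-(1-\delta/2)\,G_\Gamma[\varphi(z,\cdot)f].
\]
A nonnegative polynomial in this space has degree at most $2j$. So $L_z(f)\ge\frac\delta2G_\Gamma[f]$ for all $f\ge0$, and $L_z$ is bounded uniformly in $z$. These two conditions define a compact set $\mathcal L$ of functionals.

Let $\mathcal K$ be the convex cone of functionals $f\mapsto G_\Gamma[gf]$ with $g\ge0$ bounded. Its dual cone is the set of nonnegative polynomials. Every member of $\mathcal L$ is strictly positive on the nonzero elements of the dual cone. So $\mathcal L$ lies in the interior of $\overline{\mathcal K}$, which equals the interior of $\mathcal K$.

Cover $\mathcal L$ by finitely many simplices with vertices in $\mathcal K$. Barycentric coordinates give a bounded measurable $g(z,u)\ge0$ with $G_\Gamma[g(z,\cdot)f]=L_z(f)$. Put $\Lambda=(1-\delta/2)\varphi+g$. It has the required moments, and $P$ shares mass at least $(1-\delta/2)(1-\eps+\delta/2)\ge1-\eps$ with $D$.
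\end{proof}

\subsection{Lower Bound Instance}\label{sec:inst}

Let $e=\OPT_j(\eps-\delta)$. We may assume $e>\delta$. Choose $m$ and $Q$ for which the infimum in Definition~\ref{def:hidden} exceeds $e-\delta/4$. The losses are uniformly Lipschitz and the estimates form a compact set. Rounding to a finite net therefore gives hidden models $M_1,\dots,M_s$ and a map $\theta\mapsto i(\theta)$ with
\begin{equation}\label{eq:cover}
\ell_{i(\theta)}(\theta,0)\ge e-\delta/2\qquad\text{for all estimates }\theta\in\R^{m\times r}.
\end{equation}
Let $\Gamma_i$ and $\Lambda_i$ be given by Lemma~\ref{lem:match}, and let $N=\lfloor(d-m)/(sr)\rfloor$.

Under the \emph{null} $P_0$, we draw $z=(v,y)\sim Q$. Independently we draw blocks $X_1,\dots,X_s\in\R^{r\times N}$, where $X_i$ has independent $G_{\Gamma_i}$ columns. Leftover coordinates are $\cN(0,\kappa)$. For a unit vector $\omega\in\R^N$, let $P_{i,\omega}$ have density $\Lambda_{i,\omega}=\Lambda_i(z,X_i\omega)$ relative to $P_0$.

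Now let $(v,X_i\omega,y)$ be drawn from $M_i$ instead, with all orthogonal directions independent and distributed as under $P_0$. By (P1) and rotation invariance, this is the distribution of a model $M_{i,\omega}$. It is within distance $\eps$ of $P_{i,\omega}$. For an estimate $\theta$, let $\theta_v$ be its first $m$ rows, and let $\theta_\omega\in\R^{r\times r}$ be its $i$-th block contracted with $\omega$. By (P1) and \eqref{eq:cover},
\begin{equation}\label{eq:loss}
\ell_{i,\omega}(\theta)\ge\ell_i(\theta_v,\theta_\omega)\ge e-\delta/2-C\|\theta_\omega\|_F\qquad\text{if }i=i(\theta_v).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sq}}

By Lemma~\ref{lem:match}, $\Lambda_i(z,u)=1+\sum_{|a|\ge2j+2}\lambda_a(z)h_a(\Gamma_i^{-1/2}u)$, with $\sum_aQ[\lambda_a^2]=O(1)$. Hence
\[
\chi(\omega,\omega'):=P_0[\Lambda_{i,\omega}\Lambda_{i,\omega'}]-1=\sum_{|a|\ge2j+2}Q[\lambda_a^2]\ip{\omega,\omega'}^{|a|}.
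\]
Independent uniform unit vectors satisfy $\E\ip{\omega,\omega'}^{2k}\le(2k/N)^k$. So for all integers $l\ge1$,
\begin{equation}\label{eq:corr}
\E|\chi(\omega,\omega')|^l\le\big(C(l/d)^{j+1}\big)^l.
\end{equation}

Let $n=d^{j+1-\gamma}$, and let $l$ be the least even integer above $d^{\gamma/(2j+2)}$. Fix a query $\phi$, and put $p=P_0[\phi]$ and $\Delta(\omega)=P_{i,\omega}[\phi]-p$. Cauchy--Schwarz in $L^2(P_0^{\otimes l})$ gives
\[
\E_\omega\Delta^l=\big\langle(\phi-p)^{\otimes l},\ \E_\omega(\Lambda_{i,\omega}-1)^{\otimes l}\big\rangle\le(p(1-p))^{l/2}\,(\E\chi^l)^{1/2}.
\]
By \eqref{eq:corr} and Markov's inequality, $\Delta^2\le p(1-p)/(2n)$ except with probability $O(d^{-\gamma/2})^{l/2}$. In that case $p$ is a valid answer for $P_{i,\omega}$. Indeed, $p'=p+\Delta$ satisfies $p(1-p)\le p'(1-p')+|\Delta|$, so $\Delta^2\le\max\{p'(1-p'),|\Delta|\}/n$.

Let the oracle answer $P_0[\phi]$ whenever this is valid. Fix the algorithm's randomness, and let $\theta$ be its output when every answer is $P_0[\phi]$. Draw $i$ and $\omega$ uniformly. By a union bound over at most $2^l$ queries, the output on $P_{i,\omega}$ is $\theta$ with probability $1-o(1)$. We have $i=i(\theta_v)$ with probability $1/s$, and $\E\|\theta_\omega\|_F^2=O(1/N)$. By \eqref{eq:loss}, the loss is at least $e-\delta$ with probability $1/s-o(1)$. Averaging over the algorithm's randomness proves the theorem with $p_0=1/(2s)$. \qed

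\section{Low-Degree Lower Bound}\label{sec:ld}

Keep the instance of Section~\ref{sec:inst}. Testing problem $i$ is to distinguish $P_0^{\otimes n}$ from $\E_\omega P_{i,\omega}^{\otimes n}$. Its degree-$l$ advantage is the largest planted expectation of a function with null second moment $1$ that is a sum of terms, each depending on at most $l$ samples. Such functions include all polynomials of degree $l$.

\begin{theorem}\label{thm:ld}
Let $n=O(d^{j+1-\gamma})$. Each of the $s$ testing problems has advantage $1+o(1)$ at degree $l=d^{\gamma/(2j+2)}$. Suppose an estimator has loss below $e-\delta$ with probability at least $1-1/(4s)$, given $n$ samples from any $P_{i,\omega}$. Then one of the testing problems can be solved with constant distinguishing probability, using $n+d$ samples, one call to the estimator, and polynomial additional time.
\end{theorem}
\begin{proof}
Expand the likelihood ratio $\E_\omega\prod_{k\le n}(1+(\Lambda_{i,\omega}(x_k,y_k)-1))$ over subsets of the samples. The terms are orthogonal under the null. By \eqref{eq:corr}, the squared advantage is
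\[
\sum_{k\le l}\binom nk\E\chi^k\le1+\sum_{k\ge1}\big(Cn(l/d)^{j+1}\big)^k=1+o(1).
\]

Now run the estimator, and call its output $\theta$. Under the null, some $i$ has $\Pr[i(\theta_v)=i]\ge1/s$. If this probability is below $3/(4s)$ under the $i$-th planted distribution, the event $i(\theta_v)=i$ is the test.

Otherwise \eqref{eq:loss} shows that $\|\theta_\omega\|_F=\Omega(1)$ with probability at least $1/(2s)$. The $i$-th block of $\theta$ consists of $r^2$ vectors in $\R^N$. After normalization one of them, say $\widehat\omega$, then has $|\ip{\widehat\omega,\omega}|=\Omega(1)$. This is impossible for large $d$ if the data are independent of $\omega$, so some $\lambda_a$ is nonzero. Fix a product $A$ of a box and a label set with $Q[\one_A\lambda_a]\ne0$.

On a fresh sample, the statistic $\one_A(z)h_a(\Gamma_i^{-1/2}X_i\widehat\omega)$ has bounded variance. Its mean is $0$ under the null and $Q[\one_A\lambda_a]\ip{\widehat\omega,\omega}^{|a|}$ under $P_{i,\omega}$. Average it over $d$ fresh samples, for each of the $r^2$ candidates, and accept if some average exceeds $d^{-1/4}$ in absolute value. The acceptance probability is $o(1)$ under the null and at least $1/(2s)-o(1)$ under the planted distribution.
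\end{proof}

\section{Consequences for Regression}\label{sec:reg}

The families in Theorems~\ref{thm:reg} and~\ref{thm:sim} are problems with $r=1$ and $S=\operatorname{span}\beta$. For the second family put $b=1$. We restrict estimates to norm $2b$, since larger ones are worse than zero. Condition (P1) is immediate, and (P4) was checked above.

The conditional law of $y$ changes little, in average total variation, when $\beta$ changes little in $\Sigma$-norm. For regression the change is at most $\|\beta-\beta'\|_\Sigma$. For a general kernel, approximate it in $L^1$ by one that is Lipschitz in $t$. Together with compactness of the covariate laws this gives (P3). It also gives (P2): replace $\beta$ by $\Pi_W\beta$, rescaled to meet the norm constraint.

\subsection{Two Lemmas on Conditional Means}

\begin{lemma}[Hiding]\label{lem:hide}
Let $m=0$, $u\sim\cN(0,1)$ and $q=\E[\E[u\mid y]^2]$.
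\begin{enumerate}[(a)]
\item If $\operatorname{Var}(u\mid y)\le\kappa-k$ with $k>0$, and $(1-\eps)(1+q/k)\le1$, then the model is $(1,\eps)$-hidden behind some $Q$.
\item If $\kappa\to\infty$ and $\eps\kappa\to\lambda>q$, then the same conclusion eventually holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu_y=\E[u\mid y]$. Nonnegative quadratics are sums of squares $(A+Bu)^2$. When $\operatorname{Var}(u\mid y)\le\kappa-k$, Cauchy--Schwarz gives
\[
\E[(A+Bu)^2\mid y]\le(1+\mu_y^2/k)(A^2+kB^2)+(\kappa-k)B^2\le(1+\mu_y^2/k)(A^2+\kappa B^2).
\]
For (a), take $\nu=(1-\eps)D$. Take any distribution $Q$ that dominates $(1-\eps)(1+\mu_y^2/k)$ times the law of $y$. For (b), take $k=\kappa-\sqrt\kappa$ and first discard the event $\operatorname{Var}(u\mid y)>\sqrt\kappa$. Its probability is at most $\E u^8/\kappa^2=o(\eps)$. Then argue as in (a) with $(1-o(1))\eps$ in place of $\eps$.
\end{proof}

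\begin{lemma}[Limits of hiding]\label{lem:nohide}
Let $M$ be $(1,\eps)$-hidden, with $r=1$ and $D[u^4]=O(\kappa^2)$. If $g(v,y)$ satisfies $D[g^2]\le1$ and $D[g^{10}]=O(1)$, then
\[
|D[gu]|\le\big(1+O(\eps^{1/12})\big)\sqrt{\eps\kappa}.
\]
\end{lemma}
\begin{proof}
Let $L=\eps^{-1/6}$ and $\bar g=g\one[|g|\le L]$. For every real $a$, \eqref{eq:dom} gives
\[
1-\eps+2a\,\nu[\bar gu]\le\nu[(1+a\bar gu)^2]\le1+a^2\kappa\,Q[\bar g^2].
\]
Hence $\nu[\bar gu]^2\le\eps\kappa\,Q[\bar g^2]$. The $(v,y)$-marginal of $\nu$ is at most $Q$ and has mass at least $1-\eps$, so $Q[\bar g^2]\le1+\eps L^2$. By H\"older's inequality,
\[
|(D-\nu)[\bar gu]|=O(L\eps^{3/4}\sqrt\kappa),\qquad|D[(g-\bar g)u]|=O(L^{-4}\sqrt\kappa).
\]
Both are $O(\eps^{1/12})\sqrt{\eps\kappa}$.
\end{proof}

We use three more observations. First, any two models hidden behind the same $Q$ have $(v,y)$-marginals within distance $2\eps$, since each is within $\eps$ of $Q$. Second, moments of any fixed order of a log-concave variable are comparable to its second moment. Third, let $u'$ be the residual of $u$ after linear regression on $v$. Then $D[u'u]=D[u'^2]\ge1$, because $\Sigma\succeq I$.

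\subsection{Proof of Theorem~\ref{thm:reg}}

The zero estimate shows $\OPT_1\le b$. For the lower bounds take $m=0$, $u\sim\cN(0,1)$ and $y=eu+\cN(0,1)$ with $0<e\le b$. The zero estimate has loss $e$. Here $q=e^2/(1+e^2)$ and $\operatorname{Var}(u\mid y)=1-q$. With $k=\kappa-1+q$, the condition of Lemma~\ref{lem:hide}(a) reads
\[
q(1-2\eps)\le\eps(\kappa-1).
\]
If $\eps(\kappa+1)\ge1$, it holds for every $e$, which proves (i). In the limit of (ii) it holds whenever $q<\lambda$, that is, whenever $e<\sqrt{\lambda/(1-\lambda)}$.

For the upper bound in (ii), let $M$ be hidden behind $Q$. Let $\ip{\bar\beta,v}$ be the best linear predictor of $y$ from $v$, and let $e\le b$ be the loss of $\bar\beta$. Then $y-\ip{\bar\beta,v}=\beta_uu'+\cN(0,1)$ and $e^2=\beta_u^2D[u'^2]$. Apply Lemma~\ref{lem:nohide} to the log-concave variable $g=(y-\ip{\bar\beta,v})/\sqrt{1+e^2}$. It gives
\[
\frac e{\sqrt{1+e^2}}\le|D[gu]|\le\sqrt\lambda+o(1),\qquad\text{so}\qquad e\le\sqrt{\frac\lambda{1-\lambda}}+o(1),
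\]
uniformly in $M$, $Q$ and $m$.

Use this $\bar\beta$ as the estimate for $Q$, and let $M'$ be any other model hidden behind $Q$. The variable $y-\ip{\bar\beta,v}$ is log-concave under both models, and its two laws are within distance $2\eps$. By Cauchy--Schwarz, its second moments $1+e^2$ and $1+\ell_{M'}(\bar\beta,0)^2$ agree up to a factor $1+O(\sqrt\eps)$. So $\ell_{M'}(\bar\beta,0)\le e+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:sim}}

The zero estimate has loss $1$. If $\lambda>q$, Lemma~\ref{lem:hide}(b) with $u=t$ gives $\OPT_1=1$.

Let $\lambda<q$, and put $g(y)=\E[t\mid y]$, which is the same function in all models. For every linear function $f$ of $x$, the variable $f-D[tf]\,t$ is independent of $(t,y)$. Hence
\begin{equation}\label{eq:stein}
D[gf]=q\,D[tf].
\end{equation}

Let $M$ be hidden behind $Q$. Put $t_v=\E[t\mid v]=\ip{\bar\beta,v}$ and $c^2=D[t_v^2]$. Lemma~\ref{lem:nohide}, applied to $g/\sqrt q$ and combined with \eqref{eq:stein}, gives $|D[tu]|\le\sqrt{\lambda/q}+o(1)$. Applied to $t_v/c$, it gives $|D[t_vu]|\le c\sqrt\lambda+o(1)$, which is trivial if $c=0$. Since $t-t_v=\beta_uu'$, we also have $|D[(t-t_v)u]|\ge\sqrt{1-c^2}$. Therefore
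\[
\sqrt{1-c^2}\le\sqrt{\lambda/q}+c\sqrt\lambda+o(1).
\]
This forces $c\ge c_0$ for some $c_0=c_0(\lambda,q)>0$.

Use $\bar\beta$ as the estimate for $Q$. Under $M$, the function $f=\ip{\bar\beta,v}$ has $D[f^2]=c^2$ and $D[gf]=qc^2$. Let $M'$ be another model hidden behind $Q$. Closeness of the $(v,y)$-marginals and bounded fourth moments give $D'[f^2]=c^2+o(1)$ and $D'[gf]=qc^2+o(1)$. By \eqref{eq:stein} for $M'$, we get $D'[tf]=c^2+o(1)$. So
\[
\ell_{M'}(\bar\beta,0)^2=1-c^2+o(1)\le1-c_0^2+o(1).\qquad\qed
\]

\section{Conclusion}

For constant $\eps$ and $\kappa$, one spectral algorithm and one lower bound construction meet on every problem in our class. Finding the best efficient error, in the SQ and low-degree sense, thus reduces to a moment problem that does not involve the dimension. For ill-conditioned regression its value is $\sqrt{\eps\kappa/(1-\eps\kappa)}$.

Three questions remain open. Can the running time be made nearly linear, with reasonable constants? What replaces $\OPT_j$ for non-Gaussian covariates when $j\ge2$? Can the lower bounds be derived from a single standard hardness assumption?

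\end{document}
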